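\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\algQ}{\overline{\mathbb{Q}}}
\newcommand{\algK}{\overline{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

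\title{The square-root law for fields of definition\\ of genus-one Belyi pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molyakov proved that the least degree of a field of definition of a genus-one Belyi pair over its field of moduli is unbounded. We determine its order of growth: the maximum over pairs of degree at most $d$ lies between two constant multiples of $\sqrt d$. The lower bound comes from a $3$-adic construction on Tate curves. We also show that the elliptic curve, the field of moduli and the exact value of the least degree can be prescribed simultaneously.
\end{abstract}

\section{Introduction}

A \textit{Belyi pair} $(X,\beta)$ consists of a curve $X$ over $\algQ$ and a finite map $\beta:X\to\bbP^1$ with no branch points other than $0,1,\infty$. The absolute Galois group of $\bbQ$ permutes the isomorphism classes of such pairs. The stabilizer of a class cuts out a number field $M(\beta)$, the \textit{absolute field of moduli}. It lies in every field of definition but need not be one, and we measure the discrepancy by
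$$\rho(\beta)=\min\{[L:M(\beta)]\;:\;L\text{ is a field of definition of }(X,\beta)\}.$$

In genus zero $\rho(\beta)\le 2$, by Couveignes \cite{C94}. Molyakov \cite{Mol} discovered that genus one behaves differently: for each $m$, every non-CM elliptic curve carries a Belyi function with $\rho(\beta)\ge m$. His proof applies Belyi's theorem to a new curve for each $m$, and no estimate for the degree of $\beta$ is given. Our main result says how large the degree has to be. It combines Theorems \ref{th:upper} and \ref{th:lower} below.

\begin{theorem*}
\begin{enumerate}[label=(\roman*)]
\item Every genus-one Belyi pair of degree $d$ satisfies $\rho(\beta)\le\max\{2,\frac12\sqrt d\}$.
\item There is an absolute constant $D$ with the following property. For every power of two $m\ge4$ there exists a genus-one Belyi pair of degree $Dm^2$ such that $m$ divides $[L:M(\beta)]$ for each field of definition $L$.
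\end{enumerate}
Consequently, for all $d\ge 16D$, the maximum of $\rho(\beta)$ over genus-one Belyi pairs of degree at most $d$ lies between $\frac12\sqrt{d/D}$ and $\frac12\sqrt d$.
\end{theorem*}

The order of growth is thus exactly $\sqrt d$. We do not determine the best constant, and in (ii) we do not prescribe the curve. If instead the degree is left free, all the other data can be prescribed, subject only to the necessary condition $j(E)\in M$ (Theorem \ref{th:exact}).

\begin{theorem*}
Let $E$ be any elliptic curve over $\algQ$, let $M$ be a number field containing $j(E)$, and let $m\ge1$. Then there is a Belyi function $\beta:E\to\bbP^1$ with $M(\beta)=M$ and $\rho(\beta)=m$.
\end{theorem*}

Following \cite{Mol}, we obtain our examples as compositions $\beta_0\circ\phi$, where $\phi$ is an isogeny and $\beta_0$ is a Belyi function without automorphisms on a torsor under an elliptic curve. The new difficulty is to find such a function of degree $O(m)$ on a torsor that has no point of degree less than $m$. We write down functions on a $3$-adic Tate curve with $2m$ pairs of nearby zeros or poles, and require their critical values to lie in a finite set independent of $m$. The functions are close to cubes, so modulo the maximal ideal the requirement becomes a recurrence that ties the Frobenius map to the cyclic shift of the pairs. On a suitable solution, a power of Frobenius \textit{equals} the shift. This makes the curve descend to a torsor of the required kind. Belyi's algorithm is then used only once, for the fixed set of critical values.

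The cohomological obstruction to descent goes back to D\`ebes and Douai \cite{DD97}, and the canonical model of the quotient by the automorphism group to D\`ebes and Emsalem \cite{DE99}. Their translation into a lifting problem for torsors is due to Molyakov. Our second theorem refines his argument, together with Couveignes' construction of Belyi functions without automorphisms \cite{C96}. For curves of unrestricted genus, without a map to $\bbP^1$, Bragg and Lieblich \cite{BL} have shown that every finite gerbe occurs as the obstruction.

Finally, we obtain a genus-one Belyi pair with field of moduli $\bbQ$ that is defined over every completion of $\bbQ$ but not over $\bbQ$ (Corollary \ref{cor:hasse}). The genus-one example in \cite{Mol} requires a totally imaginary field. Covers and curves violating the Hasse principle over $\bbQ$ were found earlier in \cite{CR04,CH11}.

\section{Preliminaries}

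\subsection{Covers and descent}

\textbf{Notation.} Curves are smooth, proper and geometrically integral over fields of characteristic zero. We write $G_k$ for the absolute Galois group of $k$ and $H^i(k,-)$ for its cohomology. Automorphisms of a cover are always taken over the algebraic closure.

Let $f:X\to\bbP^1$ be a cover over $\bar k$. We call $k$ \textit{a field of moduli} of $f$ if the conjugate cover $s_*(X,f)$ is isomorphic to $(X,f)$ for every $s\in G_k$. By Weil descent \cite{Weil}, models of $f$ over $k$ correspond to continuous families of such isomorphisms that satisfy the cocycle condition.

We use the polynomial produced by Belyi's algorithm \cite{B79}.

\begin{fact}\label{f:belyi}
For every finite set $S\subset\algQ$ there is a non-constant polynomial $\gamma\in\bbQ[x]$ such that $\gamma(S)$ and the finite critical values of $\gamma$ lie in $\{0,1\}$.
\end{fact}

If $S$ contains the finite branch points of $f$, then $\gamma\circ f$ is a Belyi function. Its polar divisor is $\deg\gamma$ times that of $f$.

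\subsection{Splitting a cohomology class}

For a finite Galois module $C$ put $C^\vee=\Hom(C,\Gm)$. A star denotes the Pontryagin dual, and $\Sh^i$ denotes the group of classes that vanish at all places. The following results are in \cite[Chapter I, 2.3, 4.10, 6.24]{M06}.

\begin{fact}\label{f:dual}
\begin{enumerate}[label=(\roman*)]
\item Over a $p$-adic field $k$ the cup product gives $H^2(k,C)\cong H^0(k,C^\vee)^*$. Restriction to a finite extension is dual to the norm.
\item Over a number field $M$ the groups $\Sh^2(M,C)$ and $\Sh^1(M,C^\vee)$ are dual, and the sequence
$H^2(M,C)\to\bigoplus_v H^2(M_v,C)\to H^0(M,C^\vee)^*$ is exact.
\item For an elliptic curve $E$ over a number field $M$, a class in $H^2(M,E)$ that vanishes at the real places is zero.
\end{enumerate}
\end{fact}

\begin{lemma}\label{l:split}
Let $M$ be a number field and let $C$ be a finite $G_M$-module generated by two elements as a group. Then every $\sigma\in H^2(M,C)$ vanishes over an extension whose degree divides the exponent of $C$.
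\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $|C|$. Over a field that kills the image of $\sigma$ in $H^2(M,C/\ell C)$, the class $\sigma$ comes from $\ell C$. By induction on the exponent we may therefore assume $\ell C=0$. The Galois group then acts on $C^\vee$ through a subgroup of $\mathrm{GL}_2(\bbF_\ell)$, whose order is not divisible by $\ell^2$.

Let $v$ be a finite place. The unramified extension of $M_v$ of degree $\ell$ and a totally ramified one generate a field of degree $\ell^2$. So one of the two, say $k_v$, is not contained in the splitting field of $C^\vee$ over $M_v$. Then $H^0(k_v,C^\vee)=H^0(M_v,C^\vee)$, and the norm is multiplication by $\ell$, that is, zero. By Fact \ref{f:dual}(i), $k_v$ kills $\sigma_v$. If $v$ is real and $\sigma_v\ne0$, then $\ell=2$ and we put $k_v=\bbC$.

Let $\Sigma$ be a finite set of places consisting of all $v$ with $\sigma_v\ne0$ and one further finite place. Weak approximation and Krasner's lemma give a field $L$ of degree $\ell$ over $M$ with $L\otimes_MM_v\cong k_v$ for all $v\in\Sigma$. Then $\sigma_L\in\Sh^2(L,C)$, and it remains to see that $\Sh^1(L,C^\vee)=0$. By Chebotarev's theorem, a class in this group is inflated from the image $H$ of $G_L$ in $\Aut(C^\vee)$ and vanishes on every cyclic subgroup of $H$. A Sylow $\ell$-subgroup of $H$ is cyclic, so the class is zero.
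\end{proof}

\section{Covers of genus one}

An isogeny $\phi:E\to E_0$ over $k$ with kernel $C$ gives an exact sequence
$$H^1(k,E)\longrightarrow H^1(k,E_0)\stackrel{\delta}{\longrightarrow}H^2(k,C).$$
The torsor $X_0$ attached to a cocycle $\tau:G_k\to E_0(\bar k)$ is the curve $(E_0)_{\bar k}$ with the Galois action $y\mapsto s(y)+\tau_s$. The next lemma is essentially in \cite[\S\S3--4]{Mol}. We give a proof that needs no assumption on complex multiplication.

\begin{lemma}\label{l:crit}
In this setting, let $\beta_0:X_0\to\bbP^1$ be a cover over $k$ without non-trivial automorphisms, and put $\beta=\beta_0\circ\phi:E_{\bar k}\to\bbP^1$. Then $\Aut(\beta)=C$, and $k$ is a field of moduli of $\beta$. The cover $\beta$ is defined over a field $L\supset k$ iff $\tau|_{G_L}$ lifts to a cocycle with values in $E$, that is, iff $\delta(\tau)$ vanishes over $L$.
\end{lemma}

\begin{proof}
A translation preserving $\beta$ descends to an automorphism of $\beta_0$. Hence the group of translations in $\Aut(\beta)$ is $C$. This subgroup is normal, so every automorphism of $\beta$ descends to $E/C$, where it is the identity. Thus $\Aut(\beta)=C$.

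For $s\in G_k$ and $\phi(t)=\tau_s$ we have $\beta(s(x)+t)=s(\beta(x))$. So $k$ is a field of moduli. Since $\Aut(\beta)=C$, the maps $x\mapsto s(x)+t$ account for all isomorphisms $s_*(E,\beta)\to(E,\beta)$. A family $x\mapsto s(x)+t_s$ is a descent datum exactly when $(t_s)$ is a continuous cocycle. As $\phi$ is surjective on geometric points, the cocycle $\tau$ lifts iff its class does. This proves the last claim for $L=k$, and the hypotheses persist under extension of $k$.
\end{proof}

Arbitrary genus-one covers are described in \cite[\S3]{Mol} as follows.

\begin{fact}\label{f:mol}
Let $\beta:X\to\bbP^1$ be a genus-one cover over $\algQ$ with a field of moduli $M$, and put $C=\Aut(\beta)$. The induced cover $\beta_0:X_0=X/C\to\bbP^1$ has a canonical model over $M$, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $X_0$ has genus zero, and $\beta$ is defined over an extension of $M$ of degree at most two.
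\item $X_0$ has genus one, and $X\to X_0$ is geometrically isomorphic to an $M$-isogeny onto the Jacobian of $X_0$, with kernel $C$. The cover $\beta$ is defined over $L\supset M$ iff $\delta([X_0])\in H^2(M,C)$ vanishes over $L$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{th:upper}
A genus-one Belyi pair of degree $d$ satisfies $\rho(\beta)\le\max\{2,\frac12\sqrt d\}$.
\end{theorem}

\begin{proof}
Take $M=M(\beta)$. We may assume that we are in case (ii) of Fact \ref{f:mol}. Lemma \ref{l:split} gives $\rho(\beta)\le|C|$. Moreover, the residue field of any closed point of $X_0$ kills $[X_0]$, so it is a field of definition.

Put $d_0=\deg\beta_0=d/|C|$. By the Riemann--Hurwitz formula, $\beta_0^{-1}\{0,1,\infty\}$ has exactly $d_0$ geometric points. Sort them into classes according to their image and ramification index. Each class is $G_M$-stable. If some class has at most $d_0/4$ elements, then $\rho(\beta)^2\le|C|\,d_0/4=d/4$.

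Otherwise there are only three classes. Their sizes are $d_0/e_0$, $d_0/e_1$, $d_0/e_\infty$, where the ramification indices satisfy $e_i\le3$ and $\sum 1/e_i=1$. So all $e_i=3$. Then $X(\bbC)=\bbC/\Lambda$ for a freely acting subgroup $\Lambda$ of index $d$ in the Euclidean triangle group $\Lambda_0\rtimes\mu_3$ of type $(3,3,3)$, and $\beta$ is the natural projection. Necessarily $\Lambda\subset\Lambda_0$, so $\Lambda_0/\Lambda\subset C$ and $d_0\le 3$. Each class is then a single rational point, and $\rho(\beta)=1$.
\end{proof}

\section{The main construction}

\textbf{Notation.} Let $K=\bbQ_3(\pi)$ with $\pi^{20}=3$, and let $\cO$ be its ring of integers. Normalize the valuation on $\algK$ by $v(\pi)=1$, and regard $\algQ$ as a subfield of $\algK$. Let $m\ge4$ be a power of two and put $n=2m$.

\subsection{A family of functions}

Let $R=\cO[[U_i,W_i:i\in\bbZ/n]]$, and let $R\langle x^{\pm1}\rangle$ be the $\pi$-adic completion of $R[x^{\pm1}]$. The symbol $O(\pi^k)$ denotes a multiple of $\pi^k$ in the ring at hand. For $i\in\bbZ$ put
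$$\varepsilon_i=\pi^8(1+U_i),\qquad \eta_i=\pi^{12}(1+W_i),\qquad l_i=\frac{\eta_i}{\varepsilon_i},\qquad r_i=\frac{\eta_i}{\varepsilon_{i+1}},$$
and define elements of $R[1/\pi]^\times$ by
$$a_0=1,\qquad a_{i+1}=\frac{a_i}{l_ir_i},\qquad b_i=a_i(1+\varepsilon_i),\qquad c_i=\frac{a_i}{l_i}=r_ia_{i+1}.$$
Consider the products
$$F_i(z)=z^3\prod_{j\le i}\Big[\Big(1-\frac{a_j}z\Big)^5\Big(1-\frac{b_j}z\Big)\Big]^{(-1)^{j-i}}\prod_{j>i}\Big[\Big(1-\frac z{a_j}\Big)^5\Big(1-\frac z{b_j}\Big)\Big]^{(-1)^{j-i}}.$$
When $U,W$ are specialized in the maximal ideal of a finite extension of $K$, we have $v(a_i)=v(b_i)=-8i$ and $v(c_i)=-8i-4$, and $F_i$ is a meromorphic function on $\Gm$. In the product $F_{i-1}F_i$ all factors with $j\ne i$ cancel, which leaves
\begin{equation}\label{e:glue}
F_{i-1}F_i=a_i^6(1+\varepsilon_i).
\end{equation}

To locate the critical points, put $z=c_ix$ and write $F_i=c_i^3\,g_i(x)^3h_i(x)$, where
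\begin{align*}
g_i&=x\prod_{j\le i}\Big(1-\frac{a_j}z\Big)^{2(-1)^{j-i}}\prod_{j>i}\Big(1-\frac z{a_j}\Big)^{2(-1)^{j-i}},\\
h_i&=\prod_{j\le i}\Big(\frac{1-b_j/z}{1-a_j/z}\Big)^{(-1)^{j-i}}\prod_{j>i}\Big(\frac{1-z/b_j}{1-z/a_j}\Big)^{(-1)^{j-i}}.
\end{align*}
These are units of $R\langle x^{\pm1}\rangle$. We have $a_i/z=l_i/x$ and $z/a_{i+1}=r_ix$ with $l_i,r_i=O(\pi^4)$. The ratios $a_j/z$ for $j<i$ and $z/a_j$ for $j>i+1$ are $O(\pi^{12})$. Using $\varepsilon_il_i=\varepsilon_{i+1}r_i=\eta_i$ we find
\begin{align*}
g_i&=x-2l_i+2r_ix^2+O(\pi^8),\\
h_i&=1-\eta_i\,(x+x^{-1}+r_ix^2+l_ix^{-2})+O(\pi^{20}).
\end{align*}
Since $3=\pi^{20}$, the cube contributes only to the error term of the logarithmic derivative:
$$-\frac{x}{\eta_i}\Big(3\frac{g_i'}{g_i}+\frac{h_i'}{h_i}\Big)=x-x^{-1}+2r_ix^2-2l_ix^{-2}+O(\pi^8).$$
By Hensel's lemma this series has two zeros $x_i^\pm=\pm1+l_i-r_i+O(\pi^8)$ in $R$. Thus $P_i^\pm=c_ix_i^\pm$ are critical points of $F_i$, and
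\begin{equation}\label{e:val}
g_i(x_i^\pm)=\pm1-(l_i-r_i)+O(\pi^8),\qquad h_i(x_i^\pm)=1\mp2\eta_i+O(\pi^{16}).
\end{equation}

Define
$$A_i=\frac{F_i(P_i^+)}{F_i(P_i^-)},\qquad B_i=\frac{F_i(P_i^+)\,F_{i-1}(P_{i-1}^+)}{a_i^6(1+\varepsilon_i)}.$$
By \eqref{e:glue}, $B_i=F_i(P_i^+)/F_i(P_{i-1}^+)$. From \eqref{e:val} and $c_{i-1}c_i/a_i^2=\eta_{i-1}/\eta_i$ we see that $A_i,B_i$ are units of $R$ of the form
\begin{equation}\label{e:AB}
\begin{aligned}
A_i&=-\big(1-2(l_i-r_i)+O(\pi^8)\big)^3\,\big(1-4\eta_i+O(\pi^{16})\big),\\
B_i&=\big(\eta_{i-1}/\eta_i+O(\pi^4)\big)^3\,\big(1-\varepsilon_i+O(\pi^{12})\big).
\end{aligned}
\end{equation}
Shifting the indices of the variables by one carries $A_i,B_i$ to $A_{i+1},B_{i+1}$.

At $U=W=0$ the series $g_i,h_i$ depend neither on $i$ nor on $n$. The same therefore holds for the constant terms $A^\circ,B^\circ\in\cO^\times$ of $A_i,B_i$. We fix, \textit{once for all $n$}, algebraic numbers $A,B\in\bbQ(\pi)$ congruent to $A^\circ,B^\circ$ modulo $\pi^{16}$. Our aim is to solve the system
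\begin{equation}\label{e:system}
A_i=A,\qquad B_i=B\qquad(i\in\bbZ/n).
\end{equation}

\subsection{A solution on which Frobenius acts as a shift}

Substitute $U_i=\pi u_i$ and $W_i=\pi^3w_i$. This maps $R$ into the ring $\cO\langle u,w\rangle$ of restricted power series.

\begin{lemma}\label{l:red}
The series $\pi^{-15}(A_i/A-1)$ and $\pi^{-9}(B_i/B-1)$ belong to $\cO\langle u,w\rangle$. Their reductions modulo $\pi$ are, respectively,
\begin{equation}\label{e:red}
(u_{i+1}-u_i)^3-w_i\qquad\text{and}\qquad(w_{i-1}-w_i)^3-u_i.
\end{equation}
\end{lemma}

\begin{proof}
After the substitution, an element of $\pi^kR$ differs from its constant term by $O(\pi^{k+1})$. Also $l_i-r_i=\pi^5(u_{i+1}-u_i)+O(\pi^6)$. Hence the four brackets in \eqref{e:AB}, each divided by its constant term, become
\begin{align*}
&1-2\pi^5(u_{i+1}-u_i)+O(\pi^6), &&1-4\pi^{15}w_i+O(\pi^{16}),\\
&1+\pi^3(w_{i-1}-w_i)+O(\pi^4), &&1-\pi^9u_i+O(\pi^{10}).
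\end{align*}
Modulo $\pi^{20}=3$, cubing is additive and $-2\equiv4\equiv1$. Therefore
\begin{align*}
A_i/A^\circ&=1+\pi^{15}\big((u_{i+1}-u_i)^3-w_i\big)+O(\pi^{16}),\\
B_i/B^\circ&=1+\pi^{9}\big((w_{i-1}-w_i)^3-u_i\big)+O(\pi^{10}).
\end{align*}
Replacing $A^\circ,B^\circ$ by $A,B$ affects only the error terms.
\end{proof}

\begin{lemma}\label{l:shift}
The polynomials \eqref{e:red} have a common zero $(\bar u,\bar w)$ over $\overline{\bbF}_3$ such that $\bar w$ has least period $n$ and, for some $k\ge1$,
$$\bar u_i^{\,9^k}=\bar u_{i+1},\qquad \bar w_i^{\,9^k}=\bar w_{i+1}\qquad\text{for all }i.$$
\end{lemma}

\begin{proof}
On $n$-periodic sequences in $\overline\bbF_3$ consider the commuting $\bbF_9$-linear operators $(Tw)_i=w_{i+1}$ and $(\Fr w)_i=w_i^9$. Eliminating $u_i=(w_{i-1}-w_i)^3$ turns the equations into
$$w=\Fr(\Delta w),\qquad \Delta=2-T-T^{-1}=-(T-1)^2/T.$$
Let $Q$ be the minimal polynomial over $\bbF_9$ of a primitive $n$-th root of unity. Then $V=\ker Q(T)$ is a non-zero $\overline\bbF_3$-vector space stable under $\Fr$. It is also a module over the field $\mathcal F=\bbF_9[T]/(Q)$, in which $T$ has order $n$ and $\Delta\neq0$. The map $\Fr\circ\Delta$ is a Frobenius-semilinear bijection of $V$. By Lang's theorem \cite{Lang}, such a map has a basis of fixed vectors. Let $\bar w\ne0$ be a fixed vector. It solves the equation, and its least period is $n$ because $\mathcal F$ is a field.

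We have $\Fr\bar w=\lambda\bar w$ with $\lambda=-T/(T-1)^2\in\mathcal F^\times$. Since $n\ge8$ is a power of two, $\mathcal F$ has $9^{n/8}$ elements, and $n$ is the exact power of two dividing $9^{n/8}-1$. Hence $T$ is not a square in $\mathcal F$. As $-1$ is a square, $\lambda$ is not a square either. The subgroup generated by $\lambda$ thus contains the Sylow $2$-subgroup of $\mathcal F^\times$, so $\lambda^k=T$ for some $k\ge1$. Then $\Fr^k\bar w=T\bar w$, and the same relation follows for $\bar u$.
\end{proof}

The Jacobian matrix of the $2n$ polynomials \eqref{e:red} is everywhere invertible, since cubes have zero derivative. By Hensel's lemma, $(\bar u,\bar w)$ lifts to a unique solution $(u,w)$ of \eqref{e:system}, defined over a finite unramified extension of $K$. From now on all quantities are evaluated at this solution.

Let $K'$ be the unramified extension of $K$ with $9^{2k}$ elements in its residue field. Let $\chi:G_{K'}\to\bbZ/m$ be the unramified character that sends Frobenius to $1$. The system is defined over $\cO$ and is invariant under the shift. So Lemma \ref{l:shift} and the uniqueness of the lift give
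\begin{equation}\label{e:galois}
s(u_i)=u_{i+2\chi(s)},\qquad s(w_i)=w_{i+2\chi(s)}\qquad(s\in G_{K'}).
\end{equation}

\subsection{The Belyi function}

Put $q=\prod_{i=0}^{n-1}l_ir_i$, so that $a_{i+n}=a_i/q$. By \eqref{e:galois}, $q\in K'$. Let $E_0=\Gm/q^{\bbZ}$ be the Tate curve over $K'$. Recall that its rational functions are the $q$-periodic meromorphic functions on $\Gm$ \cite[\S5.1]{FvdP}. Let $\gamma$ be a polynomial given by Fact \ref{f:belyi} for
$$S=\{0,\;1,\;1/A,\;1/B,\;A/B\}.$$
The set $S$ does not depend on $n$, and we use the same $\gamma$ for all $n$.

\begin{proposition}\label{p:main}
Let $f=F_0/F_0(P_0^+)$ and $\beta_0=\gamma\circ f$.
\begin{enumerate}[label=(\roman*)]
\item $\beta_0$ is a Belyi function of degree $3n\deg\gamma$ on $(E_0)_{\algK}$.
\item $\tau_s=a_{2\chi(s)}\bmod q^\bbZ$ is a cocycle $G_{K'}\to E_0(\algK)$, and $\beta_0$ is defined over $K'$ as a function on the corresponding torsor $X_0$.
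\item $\beta_0$ has no non-trivial automorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{e:glue}, $f$ is a constant multiple of $F_i^{(-1)^i}$ for every $i$. Equations \eqref{e:system} therefore give
$$\big(f(P_i^+),f(P_i^-)\big)=\begin{cases}(1,\;1/A)&\text{for even }i,\\(1/B,\;A/B)&\text{for odd }i.\end{cases}$$
From $F_n(z/q)=q^{-3}F_0(z)$ we see that $f(z/q)/f(z)$ is constant. The constant is $1$, because $P_0^+/q=P_n^+$. So $f$ is a rational function on $(E_0)_{\algK}$, with divisor
$$\sum_{i\bmod n}(-1)^i\big(5[a_i]+[b_i]\big)$$
and degree $3n$. The differential $df/f$ has $2n$ simple poles, hence $2n$ zeros. The $2n$ points $P_i^\pm$ ($i\bmod n$) are distinct, so they are all of its zeros. Thus $f$ is branched only over $S\cup\{\infty\}$.

(ii) Let $e$ be an integer representing $2\chi(s)\bmod n$. By \eqref{e:galois},
$$s(a_i)=a_{i+e}/a_e,\qquad s(b_i)=b_{i+e}/a_e,\qquad s(P_0^+)=P_e^+/a_e.$$
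The first formula gives $\tau_{ss'}=\tau_s\,s(\tau_{s'})$. Since $e$ is even, the conjugate of $f$ by $s$ and the function $z\mapsto f(a_ez)$ have the same divisor. Both take the value $1$ at $s(P_0^+)$, so they coincide. This says that $f(\tau_s\,s(z))=s(f(z))$. Hence $f$ is a $K'$-rational function on $X_0$, and so is $\beta_0$.

(iii) The $j$-invariant of $E_0$ is not integral, so every automorphism of the curve is induced by a map $z\mapsto cz^{\pm1}$ of $\Gm$. Suppose that this map preserves $\beta_0$. Then it preserves the polar divisor of $f$, so it permutes the $a_i$ with $i$ odd and also the $b_i$ with $i$ odd. If $a_1\mapsto a_{1+e}$, comparison of valuations gives $b_1\mapsto b_{1+e}$. Thus $1+\varepsilon_{1+e}=(1+\varepsilon_1)^{\pm1}$. All $\varepsilon_i$ are congruent to $\pi^8$ modulo $\pi^9$, so the sign is $+$.

Valuations now show that $ca_i=a_{i+e}$ and $cb_i=b_{i+e}$ for all odd $i$. Hence $\bar u_{i+e}=\bar u_i$ for odd $i$. Raising to the power $9^k$ gives the same for even $i$. Then $e$ is also a period of $\bar w_i=(\bar u_{i+1}-\bar u_i)^3$, so $n\mid e$ and $c\in q^\bbZ$.
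\end{proof}

\begin{theorem}\label{th:lower}
Let $D=96\deg\gamma$. For every power of two $m\ge4$ there is a genus-one Belyi pair over $\algQ$ of degree $Dm^2$ such that $m$ divides $[L:M(\beta)]$ for every number field $L$ over which it is defined.
\end{theorem}

\begin{proof}
The element $q$ is $\pi^{8n}$ times a principal unit of $K'$, and $8n$ is prime to $3$. Hence $q=q_1^{8n}$ for a uniformizer $q_1$ of $K'$. The map $z\mapsto z^{8n}$ defines a $K'$-isogeny $\phi:E=\Gm/q_1^\bbZ\to E_0$ of degree $8n$. The Belyi function $\beta=\beta_0\circ\phi$ on $E_{\algK}$ has degree $24n^2\deg\gamma=Dm^2$. By Proposition \ref{p:main} and Lemma \ref{l:crit}, $K'$ is a field of moduli of $\beta$.

Suppose that $\beta$ is defined over a finite extension $L'$ of $K'$. By Lemma \ref{l:crit}, $\tau|_{G_{L'}}$ lifts to a cocycle in $E(\algK)$. Represent it by a locally constant function $s\mapsto t_s\in\algK^\times$. We have $t_s^{8n}\in a_{2\chi(s)}q^\bbZ$, whence
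$$v(t_s)\equiv-\chi(s)/m\pmod\bbZ.$$
The cocycle condition in $E$ reads
$$t_s\,s(t_{s'})\,t_{ss'}^{-1}=q_1^{\kappa(s,s')},\qquad \kappa(s,s')=v(t_s)+v(t_{s'})-v(t_{ss'})\in\bbZ.$$
Here $\kappa$ represents the image of $-\chi/m$ under $H^1(L',\bbQ/\bbZ)\to H^2(L',\bbZ)$. So $q_1^\kappa$ represents the Brauer class over $L'$ of the cyclic algebra $(-\chi/m,q_1)$, and the displayed identity says that this class is trivial. Over $K'$ the algebra has invariant $\pm1/m$, since $\chi$ is unramified with value $1$ on Frobenius and $q_1$ is a uniformizer. Restriction multiplies the invariant by the degree \cite[Chapters XIII--XIV]{Serre}. We conclude that
\begin{equation}\label{e:local}
m\mid[L':K'].
\end{equation}

Base change from $\algQ$ to $\algK$ is an equivalence between the categories of Belyi pairs \cite[Theorem 4.6.10]{Sz}. We may thus regard $(E,\beta)$ as a pair over $\algQ$. Its isomorphism class is fixed by $G_{K'}$, so $M=M(\beta)$ is contained in $K'$. If $L$ is a field of definition, so are all its conjugates over $M$. Hence $\beta$ is defined over each field factor of $L\otimes_MK'$. Summing \eqref{e:local} over these factors gives $m\mid[L:M]$.
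\end{proof}

Given $d\ge16D$, take the largest power of two $m$ with $Dm^2\le d$. Theorem \ref{th:lower} gives a pair of degree at most $d$ with $\rho(\beta)\ge m>\frac12\sqrt{d/D}$. Together with Theorem \ref{th:upper}, this proves the first theorem of the introduction.

\section{Prescribing the curve and the field of moduli}

We first add control of the field of moduli to the theorem of Couveignes \cite{C96}.

\begin{lemma}\label{l:rigid}
Every genus-one curve $X_0$ over a number field $M\subset\algQ$ has a Belyi function $\beta_0$ over $M$ that has no non-trivial automorphisms and satisfies $M(\beta_0)=M$.
\end{lemma}

\begin{proof}
Choose non-constant generators $g,h$ of the function field of $X_0$ over $M$. Choose distinct numbers $e_1,\dots,e_7$, where $\bbQ(e_4)=M$ and the others are rational, such that the divisors
$$Z_i=g^*(e_i)\quad(i\le4),\qquad Z_i=h^*(e_i)\quad(i\ge5)$$
are reduced and pairwise disjoint. Each successive choice only has to avoid finitely many values. The divisor $Z=\sum iZ_i$ is base-point free and $M$ is infinite, so some $f\in M(X_0)$ has polar divisor exactly $Z$. Compose $f$ with a polynomial from Fact \ref{f:belyi} to get a Belyi function $\beta_0$ over $M$.

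Let $s\in G_\bbQ$ and let $\iota:(X_0,\beta_0)\to s_*(X_0,\beta_0)$ be an isomorphism over $\algQ$. Comparing the orders of the poles gives $\iota^*(s_*Z_i)=Z_i$. So $\tilde g=(s_*g)\circ\iota$ satisfies $\tilde g^*(s(e_i))=g^*(e_i)$ for $i\le4$. A function is determined by the pullback divisors of three points, so $\tilde g=g$. Then $s(e_4)=e_4$, that is, $s\in G_M$. For $s=1$ the same argument gives $g\circ\iota=g$ and $h\circ\iota=h$, so $\iota$ is the identity.
\end{proof}

\begin{proposition}\label{p:real}
Let $E$ be an elliptic curve over a number field $M$, let $C\subset E$ be a finite $G_M$-submodule, and let $\sigma\in H^2(M,C)$ vanish at the real places. Then there is a Belyi function $\beta$ on $E_{\algQ}$ with $M(\beta)=M$ that is defined over a field $L\supset M$ iff $\sigma$ vanishes over $L$.
\end{proposition}

\begin{proof}
Let $\phi:E\to E_0=E/C$ be the quotient map. By Fact \ref{f:dual}(iii), $\sigma$ maps to zero in $H^2(M,E)$. So $\sigma=\delta([X_0])$ for a torsor $X_0$ under $E_0$. Take $\beta_0$ from Lemma \ref{l:rigid} and put $\beta=\beta_0\circ\phi$. Lemma \ref{l:crit} gives the claim on fields of definition, as well as $M(\beta)\subset M$ and $\Aut(\beta)=C$. If $s\in G_\bbQ$ and $s_*\beta\cong\beta$, then dividing by the automorphism groups gives $s_*\beta_0\cong\beta_0$, so $s\in G_M$.
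\end{proof}

\begin{theorem}\label{th:exact}
Let $E$ be an elliptic curve over $\algQ$, let $M$ be a number field containing $j(E)$, and let $m\ge1$. There is a Belyi function $\beta:E\to\bbP^1$ with $M(\beta)=M$ and $\rho(\beta)=m$. Moreover, $m$ divides $[L:M]$ for every number field $L$ over which $\beta$ is defined.
\end{theorem}

\begin{proof}
Fix a model of $E$ over $M$ and put $C=E[m]$. The Weil pairing gives $C^\vee\cong C$. Choose two finite places $v\ne v'$ that split completely in $M(E[m])$. At both places Fact \ref{f:dual}(i) identifies the local group $H^2$ with $(C^\vee)^*$. Let $\psi\in(C^\vee)^*$ have order $m$. By Fact \ref{f:dual}(ii) there is $\sigma\in H^2(M,C)$ with $\sigma_v=\psi$, $\sigma_{v'}=-\psi$, and all other localizations zero. Let $\beta$ be given by Proposition \ref{p:real}.

Over $M_v$ we have $C\cong\mu_m^2$. So $\sigma_v$ is a pair of Brauer classes whose invariants form an element of order $m$ in $(\bbQ/\bbZ)^2$. If $L$ kills $\sigma$, it follows that $m\mid[L_w:M_v]$ for every $w\mid v$, and hence $m\mid[L:M]$. On the other hand, Lemma \ref{l:split} provides such an $L$ with $[L:M]$ dividing $m$.
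\end{proof}

\section{A counterexample to the Hasse principle over $\bbQ$}

\begin{corollary}\label{cor:hasse}
There is a genus-one Belyi pair with absolute field of moduli $\bbQ$ that is defined over $\mathbb R$ and over every $\bbQ_p$, but not over $\bbQ$.
\end{corollary}

\begin{proof}
As in \cite[\S5]{Mol}, we start from the example of Dvornicich and Zannier \cite{DZ04}. It is an elliptic curve $E$ over $\bbQ$ with a rational point that is divisible by $4$ over every completion but not over $\bbQ$. The Kummer class of this point is a non-zero element of $\Sh^1(\bbQ,E[4])$. By Fact \ref{f:dual}(ii) there is a non-zero $\sigma\in\Sh^2(\bbQ,E[4])$. It vanishes at the real place, so Proposition \ref{p:real} applies and gives the required pair.
\end{proof}

\end{document}
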